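\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\lsize}{ls}
\DeclareMathOperator{\lwidth}{lw}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\coker}{coker}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{The Newton polygon and the anticanonical surface of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that a smooth curve of gonality at least $5$ on a toric surface determines the convex hull of the interior lattice points of its Newton polygon. This answers the intrinsicness question of Castryck and Cools in every gonality beyond those of the known counterexamples. We also prove that a curve of genus at least $38$ and gonality at least $5$ lies on at most one regular surface with an effective anticanonical divisor, up to birational maps fixing the curve. Both bounds are sharp. As a consequence, the Wahl map of such a curve has corank $h^0(S,-K_S)$, where $S$ is the minimal surface of this kind containing it.\\

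\noindent \emph{MSC2020:} Primary 14H45, Secondary 14H51, 14J26, 14J45, 14M25
\end{abstract}

\section{Introduction}

Consider an irreducible Laurent polynomial $f \in \mathbb{C}[x^{\pm1},y^{\pm1}]$ with two-dimensional Newton polygon $\Delta(f)$. Every two-dimensional lattice polygon $\Delta$ gives a projectively embedded toric surface $X(\Delta)$, and we write $C_f$ for the closure in $X(\Delta(f))$ of the zero locus of $f$. For a general choice of coefficients $C_f$ is smooth. Let $\Delta^{(1)}$ be the convex hull of the interior lattice points of $\Delta$, and let $\simeq$ stand for unimodular equivalence. If $C_f$ is smooth then its genus $g$ is the number of lattice points of $\Delta(f)^{(1)}$. If this polygon is two-dimensional then the canonical model of $C_f$ lies on $X(\Delta(f)^{(1)}) \subset \PP^{g-1}$.

In \cite{latticesize} Castryck and Cools bound the minimal degree and bidegree of $C_f$ by lattice sizes of $\Delta(f)^{(1)}$. This is part of a programme of reading invariants of the curve from that polygon, which has also succeeded for the gonality, the Clifford index and the scrollar invariants \cite{linearpencils,kawaguchi}. Behind it lies the question whether the curve knows the whole polygon.

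\begin{question}[{\cite[\S1]{schreyersinvariants}}] \label{question}
If $C_f$ and $C_{f'}$ are smooth and isomorphic, is $\Delta(f)^{(1)} \simeq \Delta(f')^{(1)}$?
\end{question}

\noindent Castryck and Cools conjectured that the answer is yes for most polygons. It is known to be yes for hyperelliptic curves, trigonal curves of genus at least $5$, most tetragonal curves, smooth plane curves, and curves of genus $g\neq 4$ on $\PP^1 \times \PP^1$. It is also yes if $\Delta(f)^{(1)} \simeq 2\Upsilon$, where $\Upsilon = \conv\{(-1,-1),(1,0),(0,1)\}$. There are counterexamples of gonality $3$ and $4$. See \cite{schreyersinvariants,intrinsicness} for all this. We settle all higher gonalities, and describe the isomorphisms as well.

\begin{theorem} \label{toric}
Let $C_f$ and $C_{f'}$ be smooth, isomorphic, and of gonality at least $5$. Then $\Delta(f)^{(1)} \simeq \Delta(f')^{(1)}$. Unless these polygons are equivalent to $2\Upsilon$, every isomorphism $C_f \to C_{f'}$ extends to a projective equivalence $X(\Delta(f)^{(1)}) \to X(\Delta(f')^{(1)})$.
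\end{theorem}

In large genus the torus action is irrelevant, and only the anticanonical divisor matters. By a \emph{pair} $(S,C)$ we mean a smooth irreducible curve $C$ on a smooth complex projective surface $S$ with $H^1(S,\OO_S)=0$. We call the pair
\begin{itemize}
\item \emph{anticanonical} if $H^0(S,-K_S) \neq 0$, in which case $S$ is rational or K3;
\item \emph{minimal} if $C \cdot E \geq 2$ for every $(-1)$-curve $E \subset S$;
\item \emph{equivalent} to $(S',C)$ if some birational map $S \dashrightarrow S'$ restricts to the identity on $C$.
\end{itemize}
Our main theorem is:

\begin{theorem} \label{main}
Let $C$ be a smooth projective curve of genus at least $38$ and gonality at least $5$. Then any two anticanonical pairs $(S,C)$ and $(S',C)$ are equivalent. If both are minimal then the identity of $C$ extends to an isomorphism $S \to S'$.
\end{theorem}

\noindent There is no generality or ampleness assumption, and neither $38$ nor $5$ can be lowered (Section~\ref{section_sharp}). In particular, every automorphism of such a curve extends to its minimal surface. As another illustration, any nine points of $\PP^2$ lie on a cubic. So if such a curve has two plane models with at most nine singular points each (infinitely near ones included, of any multiplicities), then the models differ by a Cremona transformation. This generalizes Max Noether's theorem on the uniqueness of a smooth plane model.

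The same proof computes the cokernel of the Wahl map
\[ \Phi_C : \textstyle\bigwedge^2 H^0(C,\omega_C) \to H^0(C,\omega_C^{3}) : s \wedge t \mapsto s\,dt - t\,ds. \]

\begin{theorem} \label{wahl}
Let $(S,C)$ be a minimal anticanonical pair, with $C$ of genus at least $38$ and gonality at least $5$. Then $(\coker \Phi_C)^\vee \cong H^0(S,-K_S)$.
\end{theorem}

\noindent For $C = C_f$ the corank is therefore the number of $u \in \ZZ^2$ with $\langle u,n\rangle \geq -1$ for all primitive inner edge normals $n$ of $\Delta(f)^{(1)}$. Earlier computations treat particular surfaces: see \cite{wahl90} for plane curves, \cite{duflotmiranda} for curves on Hirzebruch surfaces, and \cite{guerrero} for recent work on nodal curves. The link between anticanonical sections and $\coker\Phi_C$ goes back to Wahl \cite{wahl90}; see also \cite{CDS}. The point of Theorem~\ref{wahl} is that they account for all of it.

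The closest precedents of Theorems~\ref{main} and~\ref{wahl} concern K3 surfaces. Ciliberto, Lopez and Miranda \cite{CLM} proved uniqueness for a general hyperplane section of a prime K3 surface of genus $11$ or at least $13$. Ciliberto, Dedieu and Sernesi \cite[Cor.\,2.10]{CDS} proved that the corank is $1$ for every curve of genus above $37$ and Clifford index at least $3$ on a K3 surface. So our new case is that of rational surfaces. We follow \cite{CDS} in placing two surfaces on a Fano threefold and invoking Prokhorov's degree bound. But now the threefold can have non-canonical singularities, and then its degree is unbounded. We show that it is swept out by lines, and that moving along these lines gives the birational map.

This occupies Sections~\ref{section_basic}--\ref{section_main}. Theorem~\ref{toric} has no genus restriction and gets an independent proof in Sections~\ref{section_lemmas} and~\ref{section_toric}, in which the decisive invariant is the lattice size $\lsize_\square$ of \cite{latticesize}.

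\section{Basic facts on pairs and extensions} \label{section_basic}

In this section $C$ is non-hyperelliptic of genus $g \geq 3$, and we identify it with its canonical model in $\PP^{g-1}$.

Contracting a $(-1)$-curve $E$ with $C\cdot E \leq 1$ keeps $C$ smooth. So every pair admits a birational morphism to an equivalent minimal pair, which is anticanonical (resp.\ toric) if the original one is. Because $C$ is smooth, the spaces $H^0(S,m(K_S+C))$ do not change when we blow up a point and take the strict transform of $C$. They are therefore invariants of the equivalence class.

If $S$ is rational then the residue map $H^0(S,K_S+C) \to H^0(C,\omega_C)$ is bijective. We write $\tilde\omega$ for the lift of a differential $\omega$. The image of $S$ under $|K_S+C|$ is then a subvariety of $\PP^{g-1}$ containing $C$, the \emph{adjoint surface} of the pair. Equivalent pairs have the same adjoint surface. The following lemma is standard.

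\begin{lemma} \label{minimal}
If $(S,C)$ is minimal then $K_S+C$ is nef and big, and $S$ is the minimal resolution of the surface $\operatorname{Proj} \bigoplus_m H^0(S,m(K_S+C))$, which has Du Val singularities. Consequently, an equivalence between minimal pairs is an isomorphism.
\end{lemma}

\noindent \textsc{Proof.} Since $H^1(S,K_S)=0$, a subsystem of $|K_S+C|$ defines a map $S \dashrightarrow \PP^{g-1}$ extending the canonical embedding. Its image is not $C$, because $S$ is regular. So $K_S+C$ is big. Let $E$ be an irreducible curve with $(K_S+C)\cdot E \leq 0$. Then $E^2<0$ and $E \neq C$, so $K_S \cdot E \leq -C\cdot E \leq 0$. By minimality $E$ is not a $(-1)$-curve. Hence it is a $(-2)$-curve disjoint from $C$, and $K_S+C$ is nef. Contracting all these curves gives a Du Val surface on which $K_S+C$ descends to an ample line bundle. \hfill $\blacksquare$\\

An \emph{extension} of $C$ is an irreducible surface $\bar S \subset \PP^g$, not a cone, with $\bar S \cap \PP^{g-1} = C$ as schemes. Extensions are considered up to projective transformations fixing $\PP^{g-1}$ pointwise. The conormal sequence of $C$ in $\bar S$ has a class
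\[ e(\bar S) \in \operatorname{Ext}^1(\omega_C,\omega_C^{-1}) = H^0(C,\omega_C^3)^\vee, \]
defined up to a non-zero scalar. We rely on the following result, which builds on \cite{wahl97,ABS}.

\begin{theorem}[{\cite[Thm.\,2.1, \S2.2, Rem.\,4.8, Cor.\,5.5]{CDS}}] \label{cds}
Suppose that $g \geq 11$ and that $C$ has Clifford index at least $3$. Then $\bar S \mapsto e(\bar S)$ is a bijection from the set of extensions of $C$ to the set of lines in $(\coker \Phi_C)^\vee$. If $c = \dim \coker \Phi_C \geq 1$, then there is an arithmetically Gorenstein variety $U \subset \PP^{g-1+c}$ of dimension $c+1$ with $U \cap \PP^{g-1} = C$, such that every extension is a section of $U$ by some $\PP^g \supset \PP^{g-1}$.
\end{theorem}

\noindent A curve of Clifford index at most $2$ has gonality at most $4$ or is a smooth plane sextic. So the theorem applies to the curves of Theorem~\ref{main}.

A section of $U$ by a linear space containing $\PP^{g-1}$ is arithmetically Gorenstein and smooth along $C$. Its singular locus misses $\PP^{g-1}$, hence has codimension at least $2$. So the section is normal and irreducible. By adjunction its dualizing sheaf is $\OO$ if it is a surface and $\OO(-1)$ if it is a threefold.

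In particular, \emph{an extension is not covered by lines}. Indeed, a line in its smooth locus has self-intersection $-2$ and does not move. The lines of a covering family would thus pass through one singular point, and the surface would be a cone.

Now let $(S,C)$ be a pair and $s \in H^0(S,-K_S)$. By adjunction $s|_C$ is a homomorphism $\OO_C(-C) \to \omega_C^{-1}$. Pushing out the conormal sequence
\[ 0 \to \OO_C(-C) \to \Omega_S|_C \to \omega_C \to 0 \]
along it gives a class $e(S,s) \in \operatorname{Ext}^1(\omega_C,\omega_C^{-1})$, which is linear in $s$. Suppose that $\pi : S' \to S$ is a birational morphism restricting to the identity on $C$, and that $s' \in H^0(S',-K_{S'})$ has image $s$ under $\bigwedge^2 d\pi$. Then
\begin{equation} \label{invariance}
e(S',s') = e(S,s).
\end{equation}
Indeed, if $\nu$ is the map of conormal bundles induced by $\pi$, then the conormal sequence for $S'$ is the push-out along $\nu$ of the one for $S$, and $s|_C = s'|_C \circ \nu$.

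The construction in the next lemma is classical; compare \cite{epema,CDS}.

\begin{lemma} \label{construction}
Let $(S,C)$ be a pair and $0 \neq s \in H^0(S,-K_S)$. There is an extension $\bar S$ with $e(\bar S) = e(S,s)$, together with a birational map $S \dashrightarrow \bar S$ that is the identity on $C$.
\end{lemma}

\noindent \textsc{Proof.} The divisor $D$ of $s$ does not contain $C$, since otherwise $h^0(S,K_S+C) \leq 1$. When we blow up a point of $C \cap D$, the section $s$ lifts and $C \cdot D$ drops by one. By (\ref{invariance}) we may thus assume that $C \cap D = \emptyset$, so that $s$ identifies $\OO_C(C)$ with $\omega_C$. As $S$ is regular, $|C|$ defines a morphism $S \to \PP^g$. The scheme-theoretic preimage of $\PP^{g-1}$ is $C$, and it is embedded canonically. So the morphism is a closed embedding over a neighbourhood of $\PP^{g-1}$. Its image $\bar S$ is birational to $S$, hence is not a cone over $C$. \hfill $\blacksquare$

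\section{Gorenstein Fano threefolds of large degree} \label{section_threefolds}

We use two theorems of Prokhorov. A Fano threefold with canonical Gorenstein singularities has $(-K)^3 \leq 72$ \cite{prokhorov05}. A non-Gorenstein Fano threefold with $\mathbb{Q}$-factorial terminal singularities and Picard number one has $(-K)^3 \leq 125/2$ \cite{prokhorov07}. The next proposition describes what happens above these bounds. Its proof is a polarized minimal model program in the spirit of \cite{campanaflenner,mella}.

\begin{proposition} \label{threefold}
Let $V$ be a normal Gorenstein threefold of degree greater than $72$ in a projective space, with $\omega_V = \OO_V(-1)$. Then there are a birational map $V' \dashrightarrow V$ and a fibration $V' \to B$ such that one of the following holds:
\begin{itemize}
\item[(a)] $B$ is a surface, and the general fibre is mapped isomorphically onto a line;
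\item[(b)] $B$ is a smooth curve, and the general fibre is mapped onto a surface of degree at most $4$.
\end{itemize}
\end{proposition}

\noindent \textsc{Proof.} By the first bound $V$ is not canonical. Let $\pi : \tilde V \to V$ be a resolution and $H = \pi^*\OO_V(1)$. Then $K_{\tilde V} + H \sim E$, where $E$ is $\pi$-exceptional and has a negative coefficient.

We claim that $K_{\tilde V}+H$ is not pseudo-effective. Suppose it is. Since $H$ is big and base-point free, the non-vanishing theorem \cite[Thm.\,D]{BCHM} gives an $m>0$ and a rational function $h$ with $mE + \operatorname{div}(h) \geq 0$. Then $h$ has no poles on the normal variety $V$. So $h$ is constant and $E \geq 0$: a contradiction.

Choose an ample $\mathbb{Q}$-divisor $A$ so small that $K_{\tilde V}+H+A$ is still not pseudo-effective, and run the $K_{\tilde V}$-minimal model program with scaling of $H+A$ \cite[Cor.\,1.3.3 and~1.4.2]{BCHM}. It ends with a Mori fibre space $V' \to B$, where $V'$ is $\mathbb{Q}$-factorial and terminal. Let $H'$ and $A'$ be the push-forwards of $H$ and $A$. Then $K_{V'} + \tau(H'+A')$ is numerically trivial over $B$, where $\tau$ is the least number for which $K_{\tilde V} + \tau(H+A)$ is pseudo-effective. So $\tau > 1$. Since $H'$ and $A'$ are big and the relative Picard number is one,
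\[ H' \equiv -\lambda K_{V'} \ \text{ over $B$, with } 0 < \lambda < 1. \]
The map $V' \dashrightarrow V$ is given by a subsystem of $|H'|$ without fixed components. The singularities of $V'$ are isolated, so if $\dim B > 0$ then the general fibre $F$ is smooth and $H'$ is Cartier along $F$. There are three cases.
\begin{itemize}
\item If $B$ is a point then $(-K_{V'})^3 \leq 72$ by the two bounds. Push-forward does not decrease the volume of a divisor, so $\deg V = H^3 \leq H'^3 < 72$. This is excluded.
\item If $B$ is a curve then $F$ is a del Pezzo surface whose canonical class is not primitive. So $(F,H'|_F)$ is $(\PP^2,\OO(1))$, $(\PP^2,\OO(2))$ or $(\PP^1\times\PP^1,\OO(1,1))$. This gives (b).
\item If $B$ is a surface then $F \cong \PP^1$ and $H' \cdot F = 2\lambda$ is an integer, hence equals $1$. The general fibre avoids the base locus, which has dimension at most one. This gives (a). \hfill $\blacksquare$
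\end{itemize}

\section{Proof of the main theorem} \label{section_main}

Throughout this section $C$ has genus $g \geq 38$ and gonality at least $5$.

\begin{proposition} \label{twoextensions}
Let $\bar S_0$ and $\bar S_1$ be extensions of $C$, and suppose that $\bar S_0$ is birational to a smooth regular surface. Then there is a birational map $\bar S_0 \dashrightarrow \bar S_1$ that is the identity on $C$.
\end{proposition}

\noindent \textsc{Proof.} By Theorem~\ref{cds} both surfaces are linear sections of $U$. We may assume that they are distinct. Their span is then a $\PP^{g+1}$, which cuts $U$ in a normal Gorenstein threefold $V$ with $\omega_V = \OO_V(-1)$. Its degree is $2g-2 > 72$, so Proposition~\ref{threefold} applies.

Suppose that we are in case (b). The closure of the graph of $V \dashrightarrow B$ is flat over $B$, so its fibres $G_b \subset V$ are surfaces of degree at most $4$. Each of their components spans at most a $\PP^5$. Hence no $G_b$ contains $C$. In particular no $G_b$ contains $\bar S_0$, so $\bar S_0$ dominates $B$ and $B \cong \PP^1$. Now the $G_b$ form a linear pencil of Weil divisors. They are Cartier along $C$, and none of them contains $C$. As $C$ is a linear section of $V$, they cut out on $C$ a pencil of degree at most $4$. This contradicts the assumption on the gonality.

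So we are in case (a). Replace $B$ by a smooth projective model on which the induced map to the Grassmannian of lines is a morphism. We obtain a $\PP^1$-bundle $P \to B$ and a birational morphism $\varepsilon : P \to V$ that embeds every fibre as a line.

Let $S_i' \subset P$ be the strict transform of the hyperplane section $\bar S_i$. The divisor $\varepsilon^* \bar S_i$ has degree one on the fibres. So exactly one of its components dominates $B$, this component maps birationally onto $B$, and the other components are unions of fibres. Since $\bar S_i$ is not covered by lines, the dominating component is $S_i'$.

Next, $\varepsilon$ is an isomorphism over the generic point of $C$. If not, then Zariski's main theorem gives a prime divisor $Z \subset P$ with $\varepsilon(Z) = C$. It is a component of $\varepsilon^*\bar S_0$ other than $S_0'$, hence a union of fibres. But $C$ contains no line.

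Thus $C$ lifts to a curve $C' \subset S_0' \cap S_1'$. It is not a fibre, so its image in $B$ is a curve. The birational morphisms $S_i' \to B$ are isomorphisms outside finitely many points of $B$, hence at the generic point of $C'$. They agree on $C'$. So the composition
\[ \bar S_0 \dashrightarrow S_0' \to B \dashrightarrow S_1' \to \bar S_1 \]
is the identity on $C$. \hfill $\blacksquare$\\

\noindent \textsc{Proof of Theorem~\ref{main}.} Apply Lemma~\ref{construction} to both pairs, and Proposition~\ref{twoextensions} to the resulting extensions. The last statement follows from Lemma~\ref{minimal}. \hfill $\blacksquare$\\

\noindent \textsc{Proof of Theorem~\ref{wahl}.} By Lemma~\ref{construction} and Theorem~\ref{cds}, the linear map $s \mapsto e(S,s)$ is an injection of $H^0(S,-K_S)$ into $(\coker \Phi_C)^\vee$. Conversely, a non-zero element of $(\coker \Phi_C)^\vee$ is the class of an extension $\bar S'$. Let $S'$ be its minimal resolution. Since $\omega_{\bar S'}$ is trivial and $K_{S'}$ is nef over $\bar S'$, there is a section $s' \in H^0(S',-K_{S'})$ that vanishes only on the exceptional locus. Hence $e(S',s') = e(\bar S')$ up to a scalar.

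By Lemma~\ref{construction} and Proposition~\ref{twoextensions}, $(S',C)$ is a pair equivalent to $(S,C)$. By Lemma~\ref{minimal} its minimal model is $(S,C)$. So there is a birational morphism $S' \to S$ that is the identity on $C$, and (\ref{invariance}) shows that our class lies in the image. \hfill $\blacksquare$

\section{Three lemmas on the lattice size} \label{section_lemmas}

We return to a smooth curve $C = C_f$ of gonality at least $5$, now of any genus, and put $\Gamma = \Delta(f)^{(1)}$. Resolving $X(\Delta(f))$ and then contracting $(-1)$-curves gives a minimal pair $(S,C)$ with $S$ toric. The divisor $C$ is nef. Let $\Delta \supset \Delta(f)$ be its polygon. This is a lattice polygon, and $C^2 = 2\Vol(\Delta)$. The forms
\begin{equation} \label{basis}
 \frac{x^iy^j}{f} \, \frac{dx}{x} \wedge \frac{dy}{y}, \qquad (i,j) \in \Delta^{(1)} \cap \ZZ^2,
\end{equation}
are a basis of $H^0(S,K_S+C)$. The contractions do not change this space, so $\Delta^{(1)} = \Gamma$. Thus $\Gamma$ is the polygon of the nef divisor $K_S+C$, and the adjoint surface is $X(\Gamma)$.\\

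\noindent \emph{Remark.} By Lemma~\ref{minimal} the map $S \to X(\Gamma)$ is crepant, so both surfaces have the same anticanonical sections. This gives the lattice point count stated after Theorem~\ref{wahl}.\\

Let $w = \lwidth(\Delta)$ be the lattice width, and let $\ell = \lsize_\square(\Delta)$ be the least integer such that $[0,\ell]^2$ contains a unimodular copy of $\Delta$. The gonality is at most $\lwidth(\Gamma)+2$ by \cite[Thm.\,1.3]{latticesize}, so $\lwidth(\Gamma) \geq 3$ and $\ell \geq w \geq 5$. By \cite[Thm.\,1.2]{latticesize} we can choose coordinates $X,Y$ in which
\[ \Delta \subset [0,\ell] \times [0,w], \]
and then $\Delta$ meets all four sides of this box. For $v \in \mathbb{R}^2$ put
\[ \|v\| = \max_{p,q \in \Delta} \det(v,p-q). \]
Then $\|(1,0)\| = w$ and $\|(0,1)\| = \ell$. By the definition of $\ell$, every basis of $\ZZ^2$ contains a vector of norm at least $\ell$. It follows that
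\begin{equation} \label{reduced}
 \|(n,1)\| \geq \ell \quad \text{for all } n \in \ZZ
\end{equation}
(if $w = \ell$, use the definition of $w$ instead). Let $\rho$ be the greatest length of a horizontal segment in $\Delta$.

Intersection numbers of nef divisors on $S$ are mixed volumes of their polygons. Mixed volumes are monotone, and $\MV([0,v],\Delta) = \|v\|$. In particular
\begin{equation} \label{det}
 C^2 \geq |\det(v,v')| \ \text{ for all } v,v' \in \Delta - \Delta, \qquad \text{and so} \qquad C^2 \geq w\rho.
\end{equation}

\begin{lemma} \label{mixed}
If $N$ is a nef divisor on $S$ with $H^0(S,K_S+N) \neq 0$, then $N \cdot C \geq \max\{\frac32 \ell, 2\rho\}$.
\end{lemma}

\noindent \textsc{Proof.} The polygon $P$ of $N$ is a lattice polygon with an interior lattice point, which we take as the origin. Its height is at least $2$, so $N\cdot C \geq \MV(P,[0,(\rho,0)]) \geq 2\rho$.

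We also have $N \cdot C \geq \|v\|$ for all $v \in P-P$. So it suffices to find a basis of $\ZZ^2$ in $\frac23(P-P)$. The neighbours of the origin in a unimodular triangulation of $P$ generate a smooth complete fan, which refines the fan of $\PP^2$ or of a Hirzebruch surface. So for some basis $a,b$ of $\ZZ^2$, one of the following holds.
\begin{itemize}
\item $P$ contains $a$, $b$ and $-a-b$. Then $P-P$ contains $a - \frac12(b + (-a-b)) = \frac32 a$, and likewise $\frac32 b$.
\item $P$ contains $a$, $\pm b$ and $-a+kb$ for some $k\in\ZZ$. Pick $\epsilon \in \{-1,0,1\}$ with $3 \mid k+\epsilon$. Then $P-P$ contains $\frac32 b$ and $a - \frac12((-a+kb) + \epsilon b) = \frac32 (a - \frac{k+\epsilon}{3}b)$. \hfill $\blacksquare$
\end{itemize}

The second lemma concerns the function $\varphi(t) = t - t^2/C^2$.

\begin{lemma} \label{area}
If $\Delta \not\simeq 3\Upsilon$ then $\varphi(\frac32\ell) > \ell$ or $\varphi(2\rho) > \ell$.
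\end{lemma}

\noindent \textsc{Proof.} The first inequality is equivalent to $C^2 > \frac92 \ell$.

\emph{Assume that $w \geq 6$.} Put $\delta = w\ell - C^2$. We claim that $\delta \leq w^2/4$. This inequality is due to Henk and Xue \cite{henkxue}; we give a short proof that also yields the equality case we need. We may assume that $\delta > 0$. The set $\Delta - \Delta$ contains vectors $(\ell,s)$ and $(r,w)$, and $\delta \leq rs$ by (\ref{det}). After a reflection, $r,s > 0$. Since $\|(1,1)\| \geq \ell$, it also contains a vector $(\ell - a,-b)$ with $0 \leq a \leq b \leq w$. Applying (\ref{det}) to the three pairs of vectors gives
\[ \delta \leq rs, \qquad \delta \leq aw - br \leq a(w-r), \qquad \delta \leq \ell(w-s-a) + as. \]
In particular $a > 0$. If $s + a > w$ then the third inequality gives $\delta \leq (w-s)(w-a) < w^2/4$. If $s+a \leq w$ then the first two give
\[ \delta \leq \frac{wsa}{s+a} \leq \frac{w(s+a)}{4} \leq \frac{w^2}{4}, \]
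with equality throughout only if $a=b=r=s=w/2$. This proves the claim.

Hence $C^2 \geq \frac34 w\ell \geq \frac92 \ell$. If $C^2 = \frac92\ell$ then $w = \ell = 6$, and $\Delta - \Delta$ contains the hexagon with vertices $\pm(6,3)$, $\pm(3,6)$, $\pm(3,-3)$. Its area is $81 = 6\Vol(\Delta)$. But $\Vol(\Delta-\Delta) \leq 6 \Vol(\Delta)$, with equality only for triangles \cite{rogersshephard}. So $\Delta$ is a triangle with these edge vectors, that is, $\Delta \simeq 3\Upsilon$.

\emph{Assume that $w = 5$.} Here we need the minimality of $(S,C)$. Since $\lwidth(\Gamma) \geq 3$, the polygon $\Gamma$ meets the lines $Y=1$ and $Y=4$. This implies that $(0,\pm1)$ generate rays of the fan of $S$. Indeed, if $(0,1) = an + a'n'$ for adjacent ray generators $n,n'$ and integers $a,a' \geq 1$, then the nefness of $C$ and $K_S+C$ would give $\min_\Gamma Y - \min_\Delta Y = a + a' \geq 2$. The same argument applies to $(0,-1)$.

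Let $n_i$ be the ray generators with positive first coordinate $\mu_i$, and $D_i$ the corresponding curves. The associated faces form the left boundary of $\Delta$, and their heights $\mu_i \, C\cdot D_i$ add up to $5$. Suppose that the largest $\mu_i$ is at least $2$. The first coordinates of the two neighbours of $n_i$ are coprime to $\mu_i$, so they lie strictly between $0$ and $\mu_i$. Since these neighbours add up to $-D_i^2\, n_i$, we get $D_i^2 = -1$. By minimality $C \cdot D_i \geq 2$, so $\mu_i = C\cdot D_i = 2$. The right boundary is treated in the same way. Measuring slopes as $dX/dY$, we conclude:
\begin{itemize}
\item[$(*)$] \emph{On each of the left and right boundaries of $\Delta$ all edges have integral slope, except possibly one edge of height $4$ with slope in $\frac12 + \ZZ$.}
\end{itemize}

If $\ell \leq \rho + \frac12$ then $\rho \geq \frac92$, and $C^2 \geq 5\rho$ gives $\varphi(2\rho) \geq \frac65\rho > \ell$. So let $\ell > \rho + \frac12$.

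The function $\sigma \mapsto \|(\sigma,1)\|$ is the width of $X - \sigma Y$ on $\Delta$. It is convex and piecewise linear. Its derivative is the height of the vertex minimizing $X - \sigma Y$ minus the height of the vertex maximizing it. So the derivative jumps at $\sigma$ by the total height of the edges of slope $\sigma$, and the minimum of the function is $\rho$. Let the minimum be attained at a break point $\sigma_0$. By (\ref{reduced}) and $(*)$ we have $\sigma_0 \in \frac12+\ZZ$, and the function is linear between $\sigma_0$ and either adjacent integer. The two one-sided derivatives at $\sigma_0$ are thus integers of absolute value at least $2(\ell - \rho) > 1$.
\begin{itemize}
\item Suppose that two edges have slope $\sigma_0$. The absolute values add up to $8$, so $\ell \leq \rho+2$. The horizontal chords of $\Delta$ have length $\rho$ for $1 \leq Y \leq 4$. Hence $C^2 \geq 8\rho \geq 8\ell - 16 > \frac92\ell$.
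\item Suppose that one edge has slope $\sigma_0$. Then both absolute values equal $2$. So $\ell \leq \rho+1$, and the vertex opposite to this edge lies at the height of its midpoint. After reflections, a horizontal shear and a translation, the edge joins $(0,1)$ to $(2,5)$, the vertex is $(\rho+1,3)$, and the left boundary starts at $(k,0)$ with $k \geq 0$. These four points give $C^2 \geq 5\rho + 1 + 2k$. Note that $\rho \geq 4$ is an integer.

If $\rho \geq 5$ then $\varphi(2\rho) > \frac65\rho \geq \rho+1 \geq \ell$. If $\rho = 4$ then $\ell = 5$. Here $C^2 = 21$ would force $\Delta$ to have an edge from $(0,0)$ to $(5,3)$, against $(*)$. So $C^2 \geq 22$ and $\varphi(8) \geq 8 - \frac{64}{22} > 5$. \hfill $\blacksquare$
\end{itemize}

The third lemma says that the directions of norm at most $\ell$ determine the affine structure of $\Gamma \cap \ZZ^2$.

\begin{lemma} \label{affine}
Let $\theta$ be a map from $\Gamma \cap \ZZ^2$ to an abelian group. Suppose that for each primitive $v \in \ZZ^2$ with $\|v\| \leq \ell$, the difference $\theta(u+v) - \theta(u)$ is the same for all $u$ where it is defined. Then $\theta$ is the restriction of an affine map on $\ZZ^2$.
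\end{lemma}

\noindent \textsc{Proof.} After subtracting a linear map, the differences vanish for $v = (1,0)$ and $v = (0,1)$. We show that $\theta$ is then constant. If not, take two points with different values whose $L^1$-distance is minimal. By convexity they are not in one row or column. After translating and reflecting they are $0$ and $u$, with $u$ in the first of the quadrants
\[ Q_+ = \{X \geq 1,\ Y \geq 1\}, \qquad Q_- = \{X \leq 0,\ Y \leq 0\}. \]
By minimality $a = (1,0)$ and $b = (0,1)$ are not interior to $\Delta$. We will show that
\begin{equation} \label{goal}
 (0,0),(1,1) \in \Gamma \quad \text{and} \quad \theta(0,0) = \theta(1,1),
\end{equation}
which contradicts the choice of $u$.

A point $z$ of the quadrant $\{X \geq 1, Y \leq 0\}$ satisfies $z - a = \lambda a + \mu(a-u)$ with $\lambda,\mu \geq 0$. If $z \in \Delta$ and $z \neq a$, this would make $a$ an interior point of $\Delta$. So $\Delta$ meets this quadrant at most in $a$. Likewise it meets $\{X \leq 0, Y \geq 1\}$ at most in $b$. All vertices of $\Delta$ therefore lie in $Q_+ \cup Q_- \cup \{a,b\}$. Moreover the bounding box of $\Delta$ is $[-m,\ell-m] \times [-n,w-n]$ with $1 \leq m \leq \ell-2$ and $1 \leq n \leq w-2$. From now on we use only these facts about the position of $\Delta$. They are invariant under $z \mapsto (1,1) - z$, and so is (\ref{goal}).

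Let $p = (p_1,p_2)$ and $q = (q_1,q_2)$ be vertices maximizing $X-Y$ and $Y-X$, respectively. By (\ref{reduced}),
\begin{equation} \label{sum}
 (p_1 - p_2) + (q_2 - q_1) = \|(1,1)\| \geq \ell.
\end{equation}
On $\Delta \cap Q_+$ we have $X - Y \leq \ell - m - 1$ and $Y - X \leq w - n - 1$. On $\Delta \cap Q_-$ we have $X-Y \leq n$ and $Y - X \leq m$. So each term in (\ref{sum}) is at most $\ell - 2$, hence at least $2$. In particular $p,q \notin \{a,b\}$. If $p$ and $q$ were in different quadrants then the sum would be at most $\ell - 1$. By symmetry we may thus assume that $p,q \in Q_+$.

Take a leftmost vertex $z = (-m,-m') \in Q_-$. The segment $[z,p]$ crosses the line $X=1$ at a point with $Y \geq 0$, and $[z,q]$ crosses $Y=1$ at a point with $X \geq 0$. That is,
\[ (m+1)p_2 \geq m'(p_1-1), \qquad (m'+1)q_1 \geq m(q_2-1). \]
If $m' > m$ then $p_1 - p_2 \leq 1$, and if $m' < m$ then $q_2 - q_1 \leq 1$. So $m' = m$. Then $p_1,q_2 \leq \ell - m$, and
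\[ p_1 - p_2 \leq 1 + \frac{p_1-1}{m+1} \leq \frac{\ell}{m+1}, \qquad q_2 - q_1 \leq 1 + \frac{q_2-1}{m+1} \leq \frac{\ell}{m+1}. \]
By (\ref{sum}) we have $m=1$ and equality everywhere. Thus $\|(1,1)\| = \ell$, and
\[ z = (-1,-1), \qquad p = (\ell-1,\tfrac{\ell}{2}-1), \qquad q = (\tfrac{\ell}{2}-1,\ell-1). \]
As $\ell \geq 5$, this triangle has $(0,0)$, $(1,1)$, $(2,1)$ and $(2,2)$ in its interior. Now $\theta(2,2) = \theta(2,1) = \theta(1,1)$, and the hypothesis for $v = (1,1)$ gives (\ref{goal}). \hfill $\blacksquare$

\section{Intrinsicness of the Newton polygon} \label{section_toric}

We keep the notation of the previous section. Extending a pencil from a curve to a surface by means of Bogomolov's theorem is a known technique, due to Reider; see \cite[\S4]{lazarsfeld}. A related theorem of Serrano \cite{serrano} was applied to toric surfaces in \cite{kawaguchi,linearpencils}, for degrees close to the gonality. We need degrees up to $\ell$, and we need the extension to respect the lifting of differentials.

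\begin{proposition} \label{lift}
Let $h$ be a non-constant rational function on $C$ of degree $d \leq \ell$. If $\Delta \simeq 3\Upsilon$, assume that $d \leq 5$. Then there is a rational function $\tilde h$ on $S$ such that $\widetilde{h\omega} = \tilde h\, \tilde\omega$ whenever $\omega$ and $h\omega$ are both regular differentials on $C$.
\end{proposition}

\noindent \textsc{Proof.} There is a $t_0 \in \{\frac32\ell, 2\rho\}$ with $\varphi(t_0) > d$. This is Lemma~\ref{area}, unless $\Delta \simeq 3\Upsilon$, where $\ell = 6$, $C^2 = 27$ and $\varphi(9) = 6$. Since $\varphi \leq C^2/4$, we have $C^2 > 4d$.

Write $h = a_1/a_0$, where $a_0,a_1$ generate a line bundle $A$ of degree $d$ on $C$. The kernel $\mathcal{F}$ of $(a_0,a_1) : \OO_S^{2} \to A$ is a vector bundle of rank two with $c_1 = -C$ and $c_2 = d$. As $c_1^2 > 4c_2$, Bogomolov's theorem \cite[\S4]{lazarsfeld} gives an exact sequence
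\[ 0 \to \OO_S(-N) \to \mathcal{F} \to \mathcal{I}_Z(N-C) \to 0, \]
where $Z$ is finite and $C - 2N$ has positive intersection with every ample divisor.

The composition $\OO_S(-N) \to \OO_S^2$ is given by sections $(s_1,-s_0)$ of $N$, not both zero, with $s_1a_0 = s_0a_1$ on $C$. If one of them vanished on $C$ then both would, and $2N-C$ would be effective: a contradiction. So $\tilde h = s_1/s_0$ restricts to $h$. Outside $C$ we have $\mathcal{F} = \OO_S^2$, so there the common zeros of $s_0$ and $s_1$ lie in $Z$. Hence these sections have finitely many common zeros, and $N$ is nef.

Put $t = N\cdot C$. Since $C$ is nef, $t \leq C^2/2$. By the Hodge index theorem,
\[ d = N\cdot(C-N) + \deg Z \geq t - N^2 \geq \varphi(t). \]
Because $\varphi$ is increasing on $[0,C^2/2]$, it follows that $t < t_0$. So $H^0(S,K_S+N) = 0$ by Lemma~\ref{mixed}. Now $s_0\, \widetilde{h\omega} - s_1 \tilde\omega$ is a section of $K_S+C+N$ that vanishes on $C$, and is therefore zero. \hfill $\blacksquare$\\

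\noindent \textsc{Proof of Theorem~\ref{toric}.} Use a given isomorphism to identify $C_f$ and $C_{f'}$ with one canonical curve $C \subset \PP^{g-1}$. Let $S',\Delta',\Gamma',\ell',\|\cdot\|'$ be the data attached to $f'$. If both $\Delta$ and $\Delta'$ are equivalent to $3\Upsilon$, then $\Gamma \simeq \Gamma' \simeq 2\Upsilon$ and there is nothing to prove. Otherwise, by interchanging $f$ and $f'$, we can arrange that $\ell' \leq \ell$, with strict inequality if $\Delta \simeq 3\Upsilon$. Then Proposition~\ref{lift} applies to every non-constant function of degree at most $\ell'$.

For $u \in \Gamma' \cap \ZZ^2$ let $\omega_u$ be the residue of the corresponding form (\ref{basis}) for $f'$. These differentials are a basis of $H^0(C,\omega_C)$, and $\omega_{u+v} = \chi^v \omega_u$, where $\chi^v$ is the monomial with exponent $v$ on the torus of $S'$. For primitive $v$, the degree of $\chi^v$ on $C$ is the width of $\Delta(f')$ with respect to $v$. It is positive and at most $\|v\|'$.

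Now lift the $\omega_u$ to the \emph{other} surface $S$. Fix a non-zero rational $2$-form $\eta$ on $S$ and put
\[ \theta(u) = \tilde\omega_u/\eta \ \in \mathbb{C}(S)^*. \]
By Proposition~\ref{lift}, for primitive $v$ with $\|v\|' \leq \ell'$ the ratio $\theta(u+v)/\theta(u)$ does not depend on $u$. By Lemma~\ref{affine}, applied to $\Delta'$, there are $\theta_0,\xi,\zeta \in \mathbb{C}(S)^*$ with $\theta(i,j) = \theta_0\xi^i\zeta^j$. So in the coordinates $\omega_u$ on $\PP^{g-1}$, the map defined by $|K_S+C|$ is
\[ (\xi^i\zeta^j)_{(i,j) \in \Gamma' \cap \ZZ^2}. \]
Its image $X(\Gamma)$ is therefore contained in $X(\Gamma')$. Both are irreducible surfaces, so they coincide. This proves the second statement. The first follows, because two-dimensional lattice polygons with projectively equivalent toric surfaces are unimodularly equivalent \cite[Thm.\,4]{schreyersinvariants}. \hfill $\blacksquare$\\

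\noindent \emph{Remark.} The proof only used that the zero loci of $f$ and $f'$ have smooth closures in some complete toric surfaces. Taking $f = f'$, it shows that for $\Gamma \not\simeq 2\Upsilon$ the automorphism group of $C$ is the stabilizer of $C$ in the group of projective automorphisms of $X(\Gamma)$.

\section{Sharpness of the bounds} \label{section_sharp}

We end with three examples, one for each restriction in Theorem~\ref{main} and one for the exception in Theorem~\ref{toric}.

\begin{itemize}
\item \emph{Genus $37$.} Let $f_1 = y^3z^3 + x^6 + y^6$, and let $f_2$ be a general $\mathrm{GL}_3$-translate of $z^2(x^4+y^4) + x^6 + y^6$. These sextics meet transversally and $f_1 - f_2$ defines a smooth curve. The surfaces $t^2 = f_i$ in $\PP(1,1,1,3)$ thus meet in a double cover $C$ of a smooth plane sextic, branched at $36$ points. It has genus $37$, and gonality at least $5$ because the sextic has gonality $5$.

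The $i$-th surface has a single singular point, which is simple elliptic of degree $i$ and is not on $C$. On the minimal resolution $S_i$ the exceptional curve is anticanonical, and $\chi(\OO_{S_i}) = 1$. So $S_i$ is rational with $K_{S_i}^2 = -i$. The class of $C$ is six times the pull-back of a line, so $C\cdot E \geq 6$ for every $(-1)$-curve $E$. The two anticanonical pairs are therefore minimal and not isomorphic. By Lemma~\ref{minimal} they are not equivalent.

\item \emph{Gonality $4$.} Let $n \geq 3$ and let $p,q$ be general binary forms of degree $2n$. Consider the $\PP^2$-bundle over $\PP^1$ with fibre coordinates $(u:y:z)$ in which $y/u$ and $z/u$ have degree $n$. The curve $C$ given by $y^2 = pu^2$, $z^2 = qu^2$ is smooth of genus $g = 4n-3$ and has a map of degree $4$ to $\PP^1$. For general $t$ it lies on the smooth rational surface
\[ S_t : \ y^2 + tz^2 = (p+tq)u^2, \]
on which $\{u=0\}$ plus two fibres is an anticanonical divisor. The system $|K_{S_t}+C|$ is cut out by the class of $\{y=0\}$ plus $n-2$ fibres, and this class embeds the whole bundle in $\PP^{g-1}$. So the adjoint surfaces are distinct, and the pairs $(S_t,C)$ are mutually inequivalent. For tetragonal counterexamples to Question~\ref{question} see \cite{schreyersinvariants}.

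\item \emph{The polygon $2\Upsilon$.} The cubic surface $X(\Upsilon) \subset \PP^3$ meets a general projective translate of itself in a smooth curve of genus $10$. It has Newton polygon $3\Upsilon$ on both surfaces, and gonality $6$ by \cite[Cor.\,6.2]{linearpencils}. The two adjoint surfaces are the images of the two cubics under the quadratic Veronese map, so they are different.
\end{itemize}

We do not classify the non-toric exceptions to Theorem~\ref{main} in genus at most $37$. Nor do we know for which toric curves in that range the formula of Theorem~\ref{wahl} remains valid.

\end{document}
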